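\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[round]{natbib}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{re}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hn}{\mathbb{H}_n}
\newcommand{\Qn}{\mathbb{Q}_{n,t}}
\newcommand{\V}{\mathbb{V}_t}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Limit distribution of isotonic partial likelihood estimators in the Cox model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maximum partial likelihood estimator in a Cox model whose log relative risk is a linear term plus a sum of unknown monotone functions of possibly time dependent covariates. Its pointwise limit distribution has been an open problem, even for a single covariate. We show that the estimated effects converge at rate $n^{1/3}$ to independent scaled Chernoff variables, and that the partial likelihood ratio statistic for the value of a centered effect has a limit free of nuisance parameters. No bound is imposed on the estimator, and away from the points of interest the true effects need only be monotone. Under additional smoothness we obtain a chi-squared limit for the likelihood ratio statistic of the linear coefficients, and asymptotic normality of smooth functionals and of the kernel smoothed estimator.
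\end{abstract}

\section{Introduction}

In the regression model of \citet{Cox72}, the logarithm of the relative risk is linear in the covariates. For a dose, a biomarker or an age, the direction of the effect is often known while its form is not. Smooth nonparametric versions of the model are well understood (e.g., \citealp{FGK97,Huang99,CGSW10}), but require a bandwidth or a set of knots. Monotonicity gives an estimator without such choices. Following the full likelihood proposal of \citet{AFS03}, \citet{CIHF18} maximized the partial likelihood over all monotone covariate effects, for fixed as well as time dependent covariates. They developed algorithms and left the limit distribution open. Additive extensions were introduced by \citet{Qin21} and \citet{Deng21}. The strongest results known to us are those of \citet{LLQ24}, who obtained global rates of convergence and efficiency for the linear coefficients. To our knowledge, the distribution of the estimated monotone effect at a point, and of the associated likelihood ratio statistic, has not been found.

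Pointwise theory is available in several neighboring problems. Monotone functions of time in hazard models are treated by \citet{LN13} and \citet{AM26}, whose estimators are slopes of explicit convex minorants or concave majorants. \citet{BW01} and \citet{Ban07} derived a universal limit for likelihood ratio statistics when each term of the loglikelihood involves one value of the monotone function. In additive isotonic regression, \citet{MY07} proved that each least squares component behaves as if the others were known; see also \citet{Cheng09} and, for lattice designs, \citet{Ren26}.

The partial likelihood presents two obstacles. First, each of its terms involves the unknown function at all covariate values in a risk set. The estimator is therefore only characterized implicitly. Its behavior near a point depends on its errors everywhere else, and these are of the same order $n^{-1/3}$ as the quantity under study. Second, the estimator is unbounded, and may be infinite near the ends of the covariate range.

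Our starting point is the method by which \citet{LM16} analyzed smoothed isotonic estimators of a baseline hazard. They replace a test function by a modification that is constant wherever the isotonic estimator is constant. For the modified function the estimating equation holds exactly, and the cost of the replacement is controlled by $L_2$-bounds. Polynomial tail bounds suffice, so that neither a strong embedding nor a Kiefer--Wolfowitz theorem is needed. They build on Section~11.6 of \citet{GJ14}, and the modification itself goes back to the theory of smooth functionals for interval censoring \citep{GW92,HW95}. We use it for another purpose, namely to show that the estimation error, multiplied by $n^{1/3}$, tends \emph{weakly} to zero in $L_2$. The risk sets transmit distant errors only through continuous linear functionals, so this removes the first obstacle. The second is removed by showing that the fit assigns negligible mass to the region where it is large in absolute value.

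The outcome is a joint Chernoff limit for the monotone effects, and likelihood ratio confidence intervals that involve neither tuning parameters nor estimates of derivatives.

Section~\ref{sec:model} describes the model and the estimator. The limit distributions are derived in Section~\ref{sec:limit} and likelihood ratio statistics are treated in Section~\ref{sec:lr}. Section~\ref{sec:disc} comments on the scope of the results. The proofs of the lemmas are collected in Section~\ref{sec:proofs}.

\section{The isotonic proportional hazards model}\label{sec:model}

We follow $n$ i.i.d.\ subjects during a period $[0,\tau]$. Subject $i$ has follow-up time $T_i\le\tau$, failure indicator $\Delta_i$, counting process $N_i(t)=\Delta_i\1\{T_i\le t\}$, at-risk indicator $Y_i(t)$, and covariates $W_i(t)=(Z_i(t),X_i(t))\in[0,1]^d\times\R^p$, with $d\ge1$ and $p\ge0$. With respect to the filtration of the sample, $Y_i$ and $W_i$ are predictable and
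\[
M_i(t)=N_i(t)-\int_0^tY_i(s)\,e^{\eta_0(W_i(s))}\lambda_0(s)\dd s,
\qquad
\eta_0(z,x)=\beta_0'x+\sum_{j=1}^d\psi_{0j}(z_j),
\]
is a martingale. The baseline hazard $\lambda_0$ is unspecified, so the $\psi_{0j}$ are only identified up to constants. We fix a Lipschitz probability density $\omega$ with compact support in $(0,1)$ and require $\int\psi_{0j}\omega=0$. Hazard ratios do not depend on this choice. Our assumptions are the following.
\begin{itemize}
\item[(A1)] Each $\psi_{0j}:[0,1]\to\R$ is nondecreasing, and $0<\int_0^\tau\lambda_0<\infty$.
\item[(A2)] The measure $Q_t=\mathbb P(Y(t)=1,\,W(t)\in\cdot\,)$ has a density $f(t,z,x)$ with respect to $\mu=\mathrm{Leb}\otimes\nu$, which lies between two positive constants for all $t\le\tau$. Here $\nu$ is a probability measure whose support $\mathcal X$ is compact and not contained in a hyperplane.
\item[(A3)] The difference quotients of each $\psi_{0j}$ lie between two positive constants, and $f$ is Lipschitz in $z$, uniformly in $(t,x)$.
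\end{itemize}
For time independent covariates, (A2) holds if the design density is bounded away from zero and infinity and the conditional probability of no censoring before $\tau$ is bounded away from zero. The covariate $X$ may be discrete. Assumption (A3) is not used for the pointwise results. For those, we call $(j,u)$ a \emph{regular point} if $u\in(0,1)$, $\psi_{0j}$ has a positive derivative at $u$, and $f$ is continuous in $z_j$ at $u$ for all values of its other arguments.

An additive function is written as $g(z,x)=\beta_g'x+\sum_jg_j(z_j)$, and a function on $[0,1]$ attached to coordinate $j$ is viewed as an additive function. We write $\|g\|$ for the $L_2(\mu)$-norm and put $\|g\|_V=|\beta_g|+\sum_j\{\sup|g_j|+\mathrm{TV}(g_j)\}$. Let $\cH$ be the Hilbert space of square integrable additive functions with $\int g_j\omega=0$ for all $j$. Let $\cC$ be the set of such functions whose components are real valued and nondecreasing on $[0,1]$. For $\eta\in\cC$ we denote the components by $\beta$ and $\psi_j$.

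The empirical measures of the failures and of the risk set at time $t$ are
\[
\Hn=\frac1n\sum_i\Delta_i\,\delta_{(T_i,W_i(T_i))},\qquad \Qn=\frac1n\sum_iY_i(t)\,\delta_{W_i(t)} .
\]
Their expectations are $H(\mathrm dt,\mathrm dw)=e^{\eta_0(w)}Q_t(\mathrm dw)\lambda_0(t)\dd t$ and $Q_t$. Put $\Phi_n(t;\eta)=\Qn e^\eta$ and $\Phi(t;\eta)=Q_te^\eta$. Up to a term free of $\eta$, the log partial likelihood divided by $n$ equals
\[
\ell_n(\eta)=\int\{\eta(w)-\log\Phi_n(t;\eta)\}\dd\Hn(t,w).
\]
Its supremum over $\cC$ need not be attained, so we allow infinite jumps. Partition $[0,1]$ into finitely many intervals, such that every value of a $Z$-coordinate that enters $\ell_n$ is an interval by itself. Take a sequence in $\cC$, with components constant on these intervals, along which $\ell_n$ tends to its supremum, and along which the coordinates of $\beta$ and all jumps converge in $[-\infty,\infty]$. Such sequences exist by compactness. Any resulting limit $\hat\eta_n$, with components $\hat\beta_n$ and $\hat\psi_{nj}$, is called a \emph{maximum partial likelihood estimator}. For $d=1$, this includes the estimator of \citet{CIHF18}, apart from the centering. The results hold for every choice, in outer probability if the choice is not measurable.

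Let $E^\eta_{n,t}g=\Qn(ge^\eta)/\Phi_n(t;\eta)$, with $0/0=0$, and $E_t^\eta g=Q_t(ge^\eta)/\Phi(t;\eta)$. The derivative of $\ell_n$ at $\eta$ in the direction $g$ is
\[
U_n(\eta;g)=\Hn(g-E^\eta_{n,t}g).
\]
We omit $\eta$ from this notation when $\eta=\eta_0$. The information form is
\[
\I(h,g)=H\{(h-E_th)(g-E_tg)\}.
\]
By (A2), $\I(h,h)$ is comparable to the variance of $h$ under the product measure $\mu$. Since $\omega$ is bounded, it follows that
\begin{equation}\label{eq:equiv}
\I(h,h)\asymp\|h\|^2\asymp|\beta_h|^2+\sum_j\|h_j\|^2,\qquad h\in\cH .
\end{equation}

Let $q_j$ be the marginal density of $z_j$ under $H$, that is, the sub-density of the $j$th covariate at an observed failure. Let $H_{j,u}$ be the conditional distribution of the other coordinates, including $t$, given $z_j=u$. Then
\begin{equation}\label{eq:K}
\I(h,g_j)=\int_0^1 g_j(u)\{h_j(u)+\K_{j,u}h\}\,q_j(u)\dd u,
\qquad
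\K_{j,u}h=H_{j,u}(h-h_j-E_th).
\end{equation}
The function $q_j$ is bounded away from zero and infinity, and $H_{j,u}$ has the bounded density $fe^{\eta_0}/q_j(u)$ with respect to $\lambda_0(t)\dd t\dd z_{-j}\dd\nu$. Hence the $\K_{j,u}$ are uniformly bounded linear functionals on $\cH$. By dominated convergence, $q_j$ and $u\mapsto\K_{j,u}$ are continuous at a regular point, the latter in operator norm. Under (A3) both are Lipschitz.

\section{Limit distribution of the isotonic estimator}\label{sec:limit}

If the term $\K_{j,u}h$ were absent from \eqref{eq:K}, the estimator would behave near $u$ like a weighted isotonic regression. An $L_2$-bound only shows that this term is $O_p(n^{-1/3})$, whereas we need $o_p(n^{-1/3})$. We get there by means of four lemmas, all proved in Section~\ref{sec:proofs}.

To cover likelihood ratios at the same time, we add a Lagrange term. Fix distinct regular points $(j_l,u_l)$ and nonzero numbers $c_l$, $l=1,\dots,r$. For fixed $m\in\R$ and $\xi\in\R^p$, put
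\begin{equation}\label{eq:theta}
\theta(g)=\sum_{l=1}^rc_l\Big\{g_{j_l}(u_l)-\int g_{j_l}\omega\Big\},
\qquad
\kappa_n(g)=n^{-2/3}m\,\theta(g)+n^{-1/2}\xi'\beta_g .
\end{equation}
Maximizers of $\ell_n+\kappa_n$ are defined as before, with each $u_l$ an interval of the partition. Restriction to step functions does not change the supremum, because $\psi_j$ can be replaced on each interval of positive $\omega$-mass by its $\omega$-average. Write $S_n(\eta;g)=U_n(\eta;g)+\kappa_n(g)$. This quantity is unchanged if constants are added to $\eta$ or $g$.

Let $\epsilon_n=n^{-3/4}$. Given a maximizer of $\ell_n+\kappa_n$, keep its components on $[\epsilon_n,1-\epsilon_n]$, and extend them by their values at the end points. Call the result $\tilde\eta_n$, with components $\tilde\beta_n,\tilde\psi_{nj}$, and put $h_n=\tilde\eta_n-\eta_0$. An additive function $g$ is \emph{aligned} if each $g_j$ is constant on every interval on which $\tilde\psi_{nj}$ is constant. Below, $c$ and $C$ denote positive constants that may change from line to line.

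\begin{lemma}\label{le:fenchel}
Assume (A1)--(A2). There are constants $L$ and $C$ such that, with probability tending to one, $\ell_n+\kappa_n$ is bounded above on $\cC$, $\|\tilde\eta_n\|_V\le L$, and
\begin{align}
S_n(\tilde\eta_n;g)&\le C\epsilon_n\|g\|_V&&\text{for all $g$ with nondecreasing $g_1,\dots,g_d$},\label{eq:F1}\\
|S_n(\tilde\eta_n;g)|&\le C\epsilon_n\|g\|_V&&\text{for all aligned $g$}.\label{eq:F2}
\end{align}
\end{lemma}

Thus the unbounded estimator may be replaced by a bounded one, at a cost $o(n^{-2/3})$ in the estimating equations. Next comes the $L_2$-bound, together with a linearization.

\begin{lemma}\label{le:rate}
Assume (A1)--(A2). Then $\|h_n\|=O_p(n^{-1/3})$. Moreover, uniformly in $\|g\|_V\le1$, we have $U_n(g)=O_p(n^{-1/2})$ and
\begin{equation}\label{eq:lin}
U_n(\tilde\eta_n;g)=U_n(g)-\I(h_n,g)+O_p(n^{-2/3}).
\end{equation}
\end{lemma}

Combining \eqref{eq:F2} and \eqref{eq:lin}, we find that uniformly over aligned $\bar g$,
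\begin{equation}\label{eq:key}
\I(h_n,\bar g)=U_n(\bar g)+\kappa_n(\bar g)+O_p(n^{-2/3})\|\bar g\|_V .
\end{equation}
The right hand side is of order $n^{-1/2}$. The central step is to pass from aligned directions to arbitrary ones by piecewise constant modification. This works even if the $\psi_{0j}$ have jumps or flat parts.

\begin{lemma}\label{le:weak}
Assume (A1)--(A2). For every bounded linear functional $\Gamma$ on $\cH$, we have $\Gamma(h_n)=o_p(n^{-1/3})$.
\end{lemma}

As a consequence, the estimating equations near a regular point only involve the estimator near that point.

\begin{lemma}\label{le:local}
Assume (A1)--(A2), let $(j,u)$ be regular, and let $I_n=[u-n^{-1/6},u+n^{-1/6}]$. There is a continuous process $\B_n$, with $\B_n(0)=0$ and not depending on $(m,\xi)$, such that uniformly over intervals $J\subset I_n$ with end points $u+n^{-1/3}s_1\le u+n^{-1/3}s_2$,
\[
n^{2/3}U_n(\tilde\eta_n;\1_J(z_j))=\B_n(s_2)-\B_n(s_1)-n^{2/3}\int_J(e^{h_{nj}}-1)q_j+o_p(1)(1+s_2-s_1).
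\]
We have $\sup_s|\B_n(s)|/(1+|s|)=O_p(1)$, and $\B_n$ converges in distribution, uniformly on compacta, to $q_j(u)^{1/2}\B$, with $\B$ a standard two-sided Brownian motion. For distinct regular points the convergence is joint and the limits are independent.
\end{lemma}

To describe the limits, let $\Z=\operatorname{argmin}_s\{\B(s)+s^2\}$, which has Chernoff's distribution, and put
\begin{equation}\label{eq:rho}
M^\pm(a)=\max_{\pm s\ge0}\{as-\B(s)-s^2\},\qquad \rho(a)=M^+(a)-M^-(a).
\end{equation}
Almost surely, $M^\pm(a)>0$ for all $a$, by the law of the iterated logarithm at zero. So $M^+$ is strictly increasing and $M^-$ is strictly decreasing. Both are convex and unbounded above, and hence $\rho$ is an increasing homeomorphism of $\R$. The event $\rho^{-1}(0)>a$ says that the maximizer of $as-\B(s)-s^2$ is negative. This maximizer is distributed as $a/2+\Z$, so by symmetry $\rho^{-1}(0)$ is distributed as $2\Z$. Let $\rho_1,\dots,\rho_r$ be independent copies of $\rho$, and let
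\[
\gamma_l=\left(\frac{\psi_{0j_l}'(u_l)}{2q_{j_l}(u_l)}\right)^{1/3}.
\]

\begin{theo}\label{th:chernoff}
Assume (A1)--(A2), and let $(j_l,u_l)$, $l=1,\dots,r$, be distinct regular points. Then
\[
\Big(n^{1/3}\{\hat\psi_{nj_l}(u_l)-\psi_{0j_l}(u_l)\}\Big)_{l\le r}
\xrightarrow{d}
\left(\Big\{\frac{4\psi_{0j_l}'(u_l)}{q_{j_l}(u_l)}\Big\}^{1/3}\Z_l\right)_{l\le r},
\]
where $\Z_1,\dots,\Z_r$ are independent copies of $\Z$.
\end{theo}

\begin{proof}
We prove more generally that
\begin{equation}\label{eq:tilted}
n^{1/3}h_{nj_l}(u_l)\xrightarrow{d}\gamma_l\,\rho_l^{-1}(\gamma_lc_lm),
\end{equation}
jointly in $l$ and in finitely many values of $m$. The theorem is the case $m=0$, $\xi=0$.

Write $(j,u)=(j_l,u_l)$, fix $a\in\R$, and put $y_n=\psi_{0j}(u)+an^{-1/3}$. An upper interval is a set $A=[v,1]$ or $A=(v,1]$, and we call $s=n^{1/3}(v-u)$ its position. Let $\hat s$ be the position of $\hat A=\{\tilde\psi_{nj}>y_n\}$. If the left end point of $\hat A$ is outside $I_n$, then $|h_{nj}|\ge cn^{-1/6}$ on an interval of length $n^{-1/6}/2$, so that $\|h_n\|^2\ge cn^{-1/2}$. By Lemma~\ref{le:rate}, the probability of this tends to zero.

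Let $A$ be an upper interval with position $|s|\le n^{1/6}$, and put $g=\1_{\hat A}-\1_A$. Since $\1_{\hat A}$ is aligned, Lemma~\ref{le:fenchel} gives $S_n(\tilde\eta_n;g)\ge-C\epsilon_n$. By the definition of $\hat A$,
\[
g\,(e^{h_{nj}}-1)\ge g\,(e^{y_n-\psi_{0j}}-1),
\]
and furthermore $\theta(g)=c_lg(u)+O(n^{-1/6})$. Hence Lemma~\ref{le:local} yields, uniformly in $A$,
\begin{equation}\label{eq:argmax}
G_n(\hat s)+mc_l\1\{u\in\hat A\}\ge G_n(s)+mc_l\1\{u\in A\}-o_p(1)(1+|\hat s|+|s|),
\end{equation}
where, uniformly in $|s|\le n^{1/6}$,
\[
\begin{split}
G_n(s)&=n^{2/3}\int_u^{u+sn^{-1/3}}(e^{y_n-\psi_{0j}}-1)q_j-\B_n(s)\\
&=q_j(u)\{as-\tfrac12\psi_{0j}'(u)s^2\}-\B_n(s)+o(1)(|s|+s^2).
\end{split}
\]
In particular, $G_n(0)=0$ and $G_n(s)\le O_p(1)(1+|s|)-cs^2$. Taking $s=0$ in \eqref{eq:argmax} shows that $\hat s=O_p(1)$. Likewise, the maxima $M_n^\pm$ of $G_n$ over $0\le\pm s\le n^{1/6}$ are attained at points of order $O_p(1)$. By the continuous mapping theorem and Brownian scaling, with time unit $1/(q_j(u)\gamma_l^2)$,
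\[
M_n^+-M_n^-\xrightarrow{d}\gamma_l^{-1}\rho_l(a/\gamma_l),
\]
jointly in $l$ and in finitely many $a$.

If $u\in\hat A$, then $\hat s\le0$, and \eqref{eq:argmax} with $A$ open on the left gives $M_n^+-M_n^-\le mc_l+o_p(1)$. If $u\notin\hat A$, then $\hat s\ge0$, and with $A$ closed we get $M_n^+-M_n^-\ge mc_l-o_p(1)$. For all but countably many $a$, the event $\rho_l(a/\gamma_l)=\gamma_lc_lm$ has probability zero. For such $a$, the indicators of the events $\{u\in\hat A\}=\{n^{1/3}h_{nj}(u)>a\}$ therefore converge jointly in distribution to those of $\{\gamma_l\rho_l^{-1}(\gamma_lc_lm)>a\}$. This proves \eqref{eq:tilted}.
\end{proof}

\begin{re}
\citet{CIHF18} normalize the effect to vanish at an anchor $u_0$. Take $d=1$ and drop the index $j$. For regular points $u\ne u_0$, Theorem~\ref{th:chernoff} shows that the error of the anchored estimator $\hat\psi_n(u)-\hat\psi_n(u_0)$, multiplied by $n^{1/3}$, converges in distribution to
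\[
\{4\psi_0'(u)/q(u)\}^{1/3}\Z_1-\{4\psi_0'(u_0)/q(u_0)\}^{1/3}\Z_2 .
\]
The anchor thus contributes a term of the same order as the point of interest.
\end{re}

Under (A3), the modification can be made quantitative. For the linear coefficients, the next result is the counterpart in our setting of the efficiency theorem of \citet{LLQ24}.

\begin{theo}\label{th:smooth}
Assume (A1)--(A3). Let $\Gamma(h)=a_0'\beta_h+\sum_j\int a_jh_j$, where $a_0\in\R^p$ and $a_1,\dots,a_d$ are Lipschitz with compact support in $(0,1)$. Let $g\in\cH$ be the solution of $\I(h,g)=\Gamma(h)$, $h\in\cH$. Then
\[
\sqrt n\{\Gamma(\hat\eta_n)-\Gamma(\eta_0)\}=\sqrt n\,U_n(g)+O_p(n^{-1/6})\xrightarrow{d}N(0,\I(g,g)).
\]
\end{theo}

\begin{proof}
By \eqref{eq:equiv}, $g$ exists and is unique. We show that for Lipschitz $a_j$ with arbitrary support, and for all $(m,\xi)$,
\begin{equation}\label{eq:smooth}
\Gamma(h_n)=U_n(g)+n^{-1/2}\xi'\beta_g+O_p(n^{-2/3}).
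\end{equation}
Subtracting a multiple of $\omega$ from $a_j$ does not change $\Gamma$ on $\cH$, so we may assume $\int a_j=0$. Then $\I(h,g)=\Gamma(h)$ also holds for uncentered $h$, and \eqref{eq:K} gives $g_j(u)=a_j(u)/q_j(u)-\K_{j,u}g$. Hence $g_j$ is Lipschitz, and $g_j=\phi_j\circ\psi_{0j}$ for a bounded Lipschitz function $\phi_j$ on $\R$. The modification
\[
\bar g=\beta_g'x+\sum_j\phi_j\circ\tilde\psi_{nj}
\]
is aligned, with $\|\bar g\|_V\le C$ and $\|\bar g-g\|\le C\|h_n\|$. By Cauchy--Schwarz, $\I(h_n,\bar g-g)=O_p(n^{-2/3})$, and by Lemma~\ref{le:max} below, $U_n(\bar g-g)=O_p(n^{-2/3})$. Now \eqref{eq:smooth} follows from \eqref{eq:key}, and the normal limit from Lemma~\ref{le:clt}.
\end{proof}

The variance $\I(g,g)$ equals that of Cox's estimator of $\Gamma$ in the one-parameter submodel $\eta_0+\epsilon g$, which lies in $\cC$ for small $|\epsilon|$. So it is the efficient variance. A localized version of the same argument, given in Section~\ref{sec:proofs}, applies to the kernel smoothed estimator
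\[
\hat\psi^S_{nj}(u)=\int_{u-b}^{u+b}k_b(u-v)\hat\psi_{nj}(v)\dd v,\qquad k_b=b^{-1}k(\cdot/b).
\]
Here $k$ is a symmetric Lipschitz probability density on $\R$ that vanishes outside $[-1,1]$.

\begin{theo}\label{th:kernel}
Assume (A1)--(A3), and let $\psi_{0j}$ be twice continuously differentiable near $u\in(0,1)$. If $n^{2/9}b\to\infty$ and $\sqrt{nb^5}\to\alpha\in[0,\infty)$, then
\[
\sqrt{nb}\,\{\hat\psi^S_{nj}(u)-\psi_{0j}(u)\}\xrightarrow{d}
N\left(\frac\alpha2\psi_{0j}''(u)\int v^2k(v)\dd v,\ \frac{\int k^2}{q_j(u)}\right).
\]
For finitely many distinct pairs $(j,u)$, the convergence is joint and the limits are independent.
\end{theo}

\section{Likelihood ratio confidence intervals}\label{sec:lr}

The limit in Theorem~\ref{th:chernoff} involves a derivative, and the variance in Theorem~\ref{th:smooth} requires solving an integral equation. Likelihood ratios avoid both. With $\theta$ as in \eqref{eq:theta}, define
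\[
\mathrm{LR}_n^\theta(y)=2n\Big\{\sup_{\eta\in\cC}\ell_n(\eta)-\sup_{\eta\in\cC:\,\theta(\eta)=y}\ell_n(\eta)\Big\},
\]
and define $\mathrm{LR}_n^\beta(y)$ in the same way, with the constraint $\beta=y$. Put
\[
\D_l(a)=2\int_{\rho_l^{-1}(0)}^a\rho_l(a')\dd a' .
\]
The distribution of \citet{BW01} is that of $\D=\int(\sigma^2-\sigma_0^2)$. Here $\sigma$ is the slope of the greatest convex minorant of $\B(s)+s^2$. To obtain $\sigma_0$, one takes the slopes of the minorants on the two half-lines separately, and truncates them at zero, from above for $s<0$ and from below for $s>0$. Lagrange multipliers were used for isotonic likelihood ratios by \citet{GJ15}, and a general theory of chi-squared limits in semiparametric models is given by \citet{MV97}. We keep the multiplier fixed and argue by convex duality.

\begin{theo}\label{th:lr}
(i) Assume (A1)--(A2), and let the points in \eqref{eq:theta} be distinct and regular. Then
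\[
\mathrm{LR}_n^\theta(\theta(\eta_0))\xrightarrow{d}\min\Big\{\sum_{l=1}^r\D_l(a_l):\ \sum_{l=1}^rc_l\gamma_la_l=0\Big\}.
\]
For $r=1$ the limit is distributed as $\D$. In general, it is bounded by a sum of $r$ independent copies of $\D$.

(ii) Assume (A1)--(A3) and $p\ge1$. Then $\mathrm{LR}_n^\beta(\beta_0)\xrightarrow{d}\chi^2_p$.
\end{theo}

\begin{proof}
(i) Take $\xi=0$ and define the convex function
\[
\varphi_n(m)=n\Big[\sup_{\eta\in\cC}\{\ell_n(\eta)+n^{-2/3}m\,\theta(\eta-\eta_0)\}-\sup_{\eta\in\cC}\ell_n(\eta)\Big].
\]
Since $(j_1,u_1)$ is regular, we can move $\psi_{0j_1}(u_1)$ up or down by a small $\epsilon$, keeping monotonicity, through a change of size at most $\epsilon$ on an interval of length $O(\epsilon)$. This changes $\theta$ by $\pm c_1\epsilon+O(\epsilon^2)$, so $\theta(\eta_0)$ is an interior point of $\theta(\cC)$. The profile $y\mapsto\sup\{\ell_n(\eta):\theta(\eta)=y\}$ is concave and finite on $\theta(\cC)$, and hence has a supergradient at $\theta(\eta_0)$. Consequently,
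\[
\mathrm{LR}_n^\theta(\theta(\eta_0))=-2\inf_m\varphi_n(m).
\]

Evaluating the criterion along a maximizing sequence shows that $n^{1/3}\theta(h_n)$ is a subgradient of $\varphi_n$ at $m$. By \eqref{eq:tilted}, these subgradients converge, jointly for finitely many $m$, to the derivative of
\[
\varphi(m)=\sum_l\int_0^{c_l\gamma_lm}\rho_l^{-1}
=\max_{a\in\R^r}\sum_l\{mc_l\gamma_la_l-\tfrac12\D_l(a_l)\}.
\]
Since $\varphi_n(0)=0$, the value $\varphi_n(m)$ lies between the lower and upper Riemann sums of the subgradients over the segment from $0$ to $m$. Thus the finite dimensional distributions of $\varphi_n$ converge to those of $\varphi$. By convexity the convergence is uniform on compacta, and since $\varphi(m)\to\infty$ as $|m|\to\infty$, also $\inf\varphi_n\xrightarrow{d}\min\varphi$. At the minimizer of $\varphi$, the maximizing $a$ satisfies $\sum_lc_l\gamma_la_l=\varphi'(m)=0$. This gives the stated limit, and the choice $a=0$ bounds it by $\sum_l\D_l(0)$, with equality if $r=1$.

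It remains to identify $\D_l(0)$. Put $M=M^+\vee M^-$, with $M^\pm$ from \eqref{eq:rho}. The inverse of $\sigma$ is $M'$. The inverse of $\sigma_0$ is $(M^+)'$ on $a>0$ and $(M^-)'$ on $a<0$. By Fubini's theorem and integration by parts,
\[
\begin{split}
\D&=\int_0^\infty2a(M^+-M)'(a)\dd a+\int_{-\infty}^02a(M^--M)'(a)\dd a\\
&=2\int_0^\infty(M-M^+)+2\int_{-\infty}^0(M-M^-)=2\int_{\rho^{-1}(0)}^0\rho .
\end{split}
\]
There are no boundary terms, because $M=M^\pm$ when $\pm a$ is large.

(ii) Take $m=0$. Let $g^1,\dots,g^p$ represent the coordinates of $\beta$, as in Theorem~\ref{th:smooth}. The matrix $\Sigma=(\I(g^i,g^{i'}))$ is positive definite, and its $i$th row is $\beta_{g^i}'$. By \eqref{eq:smooth} and Lemma~\ref{le:clt}, $\sqrt n(\tilde\beta_n-\beta_0)\xrightarrow{d}G+\Sigma\xi$, jointly for finitely many $\xi$, with $G\sim N(0,\Sigma)$. Repeat the duality argument with the Lagrange term $n^{-1/2}\xi'(\beta-\beta_0)$. The limit function is now $\varphi(\xi)=\xi'G+\xi'\Sigma\xi/2$, and $-2\min\varphi=G'\Sigma^{-1}G\sim\chi_p^2$.
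\end{proof}

By concavity, $\{y:\mathrm{LR}_n^\theta(y)\le x\}$ is an interval. For $r=1$ and $c_1=1$ it covers the centered effect $\psi_{0j}(u)$ with probability tending to $\mathbb P(\D\le x)$, at every continuity point $x$. For the log hazard ratio $\psi_{0j}(u_1)-\psi_{0j}(u_2)$, take $r=2$ and $c_1=-c_2=1$. The expression for the limit then involves the model only through $\gamma_1/\gamma_2$, and a quantile of the sum of two independent copies of $\D$ gives an asymptotically conservative interval.

\section{Discussion}\label{sec:disc}

Theorem~\ref{th:chernoff} determines the pointwise limit distribution of the isotonic partial likelihood estimator. The scale depends only on the slope of the effect and on the density of failures at the covariate value. The unknown baseline hazard, the linear part and the other monotone effects do not add a term to the limit. This is the analogue for the Cox model of the oracle property of \citet{MY07}. Because Lemma~\ref{le:weak} asserts no rate beyond $o_p(n^{-1/3})$, it needs no smoothness, and the model may contain threshold effects or covariates without any effect.

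Some cases are not covered. We have not treated convex components, points at which the derivative vanishes, or follow-up until the risk set is exhausted. Theorem~\ref{th:smooth} uses strict monotonicity, and we make no claim of asymptotic normality of $\hat\beta_n$ when an effect has flat parts. The finite sample coverage of the intervals in Section~\ref{sec:lr} has not been investigated here.

\section{Proofs}\label{sec:proofs}

We assume (A1)--(A2) throughout. Since $\Phi_n(t;\eta_0)\le C$, every nonnegative predictable process $F_t$ satisfies
\begin{equation}\label{eq:pred}
\E\int F_t\dd\Hn=\E\int_0^\tau F_t\,\Phi_n(t;\eta_0)\lambda_0(t)\dd t\le C\sup_t\E F_t .
\end{equation}
This transfers bounds at fixed times to the failure times, without regularity of the covariate paths. The suprema to which we apply \eqref{eq:pred} can be taken over countable subclasses, and are therefore predictable.

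For $0<b\le1$ and $\delta\ge n^{-1/3}$, put
\[
r_n(\delta,b)=(b^{1/4}+\delta^{1/2})(\delta/n)^{1/2}.
\]
We use the following case of Lemma~3.4.2 in \citet{VW96}. If $\mathcal F$ is uniformly bounded, its members have $L_2(P)$-norm at most $C\delta$, and $\log N_{[\,]}(\epsilon,\mathcal F,L_2(P))\le C\sqrt b/\epsilon$ for all $\epsilon>0$, then the empirical measure $P_n$ of an i.i.d.\ sample satisfies
\begin{equation}\label{eq:vw}
\E\sup_{F\in\mathcal F}|(P_n-P)F|\le Cr_n(\delta,b).
\end{equation}
By Theorem~2.7.5 of the same book, uniformly bounded monotone functions have bracketing entropy at most $C/\epsilon$ under every probability measure. This extends to finite sums and products of such functions and of bounded finite dimensional Lipschitz families. For members that vanish outside a fixed set of probability $O(b)$, conditioning on that set improves the bound to $C\sqrt b/\epsilon$.

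Let $\cC_L=\{\eta\in\cC:\|\eta\|_V\le L\}$, with $L\ge\|\eta_0\|_V$. Let $\mathcal G_b$ be the class of additive $g$ with $\|g\|_V\le1$ that vanish outside a given strip $\{z_j\in I\}$, where $I$ is an interval of length $b$. For $b=1$ we take $I=[0,1]$. Define
\[
\Psi(\eta;g)=H(E_t^\eta g-E_tg),\qquad R_n(\eta;g)=U_n(\eta;g)-U_n(g)+\Psi(\eta;g).
\]

\begin{lemma}\label{le:max}
For $\delta\ge n^{-1/3}$, the expectations of
\[
\sup_{g\in\mathcal G_b,\ \|g\|\le\delta}|U_n(g)|
\qquad\text{and}\qquad
\sup_{g\in\mathcal G_b,\ \eta\in\cC_L,\ \|\eta-\eta_0\|\le\delta}|R_n(\eta;g)|
\]
are at most $Cr_n(\delta,b)$.
\end{lemma}

\begin{proof}
Let $\V=\Qn-Q_t$ and $\Xi_t=\sup\{|\V(ge^\eta)|:g\in\mathcal G_1,\eta\in\cC_L\}$. By \eqref{eq:vw} and the Efron--Stein inequality, $\E\Xi_t^2\le C/n$. With $\phi_t^\eta=(g-E_t^\eta g)e^\eta/\Phi(t;\eta)$, we have the identity
\[
E_{n,t}^\eta g-E_t^\eta g=\V\phi^\eta_t-(E_{n,t}^\eta g-E_t^\eta g)\,\V e^\eta/\Phi(t;\eta).
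\]
The left hand side is bounded and $\Phi\ge c$. Using the identity twice gives
\begin{equation}\label{eq:ratio}
|E_{n,t}^\eta g-E_t^\eta g|\le C\Xi_t,\qquad|E_{n,t}^\eta g-E_t^\eta g-\V\phi_t^\eta|\le C\Xi_t^2 .
\end{equation}
Moreover, for $g,g'\in\mathcal G_b$ and $\eta,\eta'\in\cC_L$,
\begin{equation}\label{eq:lip}
\sup_t|E_t^\eta g-E_t^{\eta'}g'|\le C\{\|g-g'\|+\sqrt b\,\|\eta-\eta'\|\}.
\end{equation}
So the functions $t\mapsto E_t^\eta g$ have entropy at most $C\sqrt b/\epsilon$ in the supremum norm.

For the first claim, write $U_n(g)=(\Hn-H)(g-E_tg)-\Hn(E_{n,t}g-E_tg)$. Inequality \eqref{eq:vw} applies to the first term. The integrand of the second is bounded by $C\{|\V(ge^{\eta_0})|+\delta\Xi_t+\Xi_t^2\}$, and we apply \eqref{eq:vw} at fixed $t$, followed by \eqref{eq:pred}.

For the second claim, write
\[
R_n(\eta;g)=-(\Hn-H)(E_t^\eta g-E_tg)-\Hn\{(E_{n,t}^\eta g-E_t^\eta g)-(E_{n,t}g-E_tg)\}.
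\]
The first term is handled by \eqref{eq:lip} and \eqref{eq:vw}. The coefficients of $ge^\eta$ and $e^\eta$ in $\phi_t^\eta$ differ by $O(\delta)$ from their values at $\eta_0$, and $E_tg=O(b)$. By \eqref{eq:ratio}, the second integrand is thus bounded by
\[
C\big\{|\V\{g(e^\eta-e^{\eta_0})\}|+b|\V(e^\eta-e^{\eta_0})|+\delta\Xi_t+\Xi_t^2\big\}.
\]
Since $br_n(\delta,1)\le r_n(\delta,b)$, we conclude by \eqref{eq:vw} and \eqref{eq:pred}.
\end{proof}

\begin{lemma}\label{le:clt}
Let $g_n^1,\dots,g_n^r$ be deterministic additive functions with $\|g^i_n\|=O(1)$, $\|g_n^i\|_V=o(\sqrt n)$ and $\I(g_n^i,g_n^{i'})\to\Sigma_{ii'}$. Then $(\sqrt n\,U_n(g_n^i))_{i\le r}\xrightarrow{d}N(0,\Sigma)$.
\end{lemma}

\begin{proof}
By linearity it suffices to treat one function $g=g_n$. We have
\begin{equation}\label{eq:mart}
U_n(g)=\frac1n\sum_i\int_0^\tau\{g(W_i(t))-E_{n,t}g\}\dd M_i(t).
\end{equation}
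After multiplication by $\sqrt n$, this martingale has jumps bounded by $2\|g\|_V/\sqrt n\to0$, and predictable variation
\[
\int_0^\tau\Qn\{(g-E_tg)^2e^{\eta_0}\}\lambda_0(t)\dd t-\int_0^\tau(E_{n,t}g-E_tg)^2\Phi_n(t;\eta_0)\lambda_0(t)\dd t .
\]
The first term has mean $\I(g,g)$ and variance at most $C\|g\|_V^2\|g\|^2/n$. By \eqref{eq:ratio}, the second has mean at most $C\|g\|_V^2/n$. The claim follows from Rebolledo's central limit theorem \citep[Theorem~II.5.1]{ABGK93}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:fenchel}]
For a unit vector $v\in\R^p$, let $D_v(x)=\max_{y\in\mathcal X}v'y-v'x$. By (A2) and compactness, $\nu(D_v\ge a_0)\ge a_0$ for some $a_0>0$ and all $v$, and $\inf_v\nu(D_v\le a)>0$ for each $a>0$. If $p=0$, all conditions involving $x$ are to be omitted below.

Let $\mathcal R$ be the class of sets defined by interval constraints on $z_1,\dots,z_d$ and on one function $D_v$. It is a VC class. By the relative deviation inequalities of Vapnik and Chervonenkis \citep[Theorem~5.1]{BBL05}, an empirical measure satisfies $P/2-C(\log n)/n\le P_n\le2P+C(\log n)/n$ on such a class, with probability at least $1-n^{-2}$. By \eqref{eq:pred}, the expected number of failure times at which this fails for $\Qn$ is $O(1/n)$. We may therefore work on the event that
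\begin{equation}\label{eq:good}
c\mu(B)-C\frac{\log n}n\le\Hn(B),\ \Qn(B)\le C\mu(B)+C\frac{\log n}n
\end{equation}
for all $B\in\mathcal R$ and all failure times $t$. The rest of the proof is deterministic, with $n$ large.

\emph{Step 1: the criterion is bounded.} Let $[u_-,u_+]\subset(0,1)$ contain the $u_l$ and the support of $\omega$. For $\eta\in\cC$, write $\beta=|\beta|v$ and $\Omega=|\beta|+\sum_j\{\psi_j(u_+)-\psi_j(u_-)\}$. The integrand in $\ell_n$ is at most $\log n$. By \eqref{eq:good}, at least $cn$ failures have all $z_j\le u_-$ and $D_v\ge a_0$. Each of the corresponding risk sets contains a subject with all $z_j\ge u_+$ and $D_v\le a_0/2$. Hence $\ell_n(\eta)\le\log n-c\Omega$, whereas $|\kappa_n(\eta)|\le Cn^{-1/2}\Omega$.

\emph{Step 2: approximate equations.} In the sequence that defines the maximizer, delete the jumps that tend to zero. It remains a maximizing sequence with the same limit. The second derivative of $\ell_n$ in a direction $g$ is at least $-\sup g^2$. So if $\eta+\epsilon g$ has nondecreasing components, then
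\[
\epsilon S_n(\eta;g)-\tfrac12\epsilon^2\sup g^2\le\sup_{\cC}(\ell_n+\kappa_n)-(\ell_n+\kappa_n)(\eta).
\]
The remaining jumps stay bounded away from zero. It follows that every sufficiently late member $\eta$ of the sequence satisfies
\begin{equation}\label{eq:approx}
|S_n(\eta;v'x)|\le\frac1n,\qquad S_n(\eta;\1_A(z_j))\le\frac1n,\qquad|S_n(\eta;\1\{\psi_j>y\})|\le\frac1n,
\end{equation}
for all unit vectors $v$, upper intervals $A$, and $y\in\R$. Fix such an $\eta$. Let $\pi_t$ be the probability measure proportional to $e^\eta\dd\Qn$, and let $\Pi=\int\pi_t\dd\Hn$. Then $U_n(\eta;g)=(\Hn-\Pi)g$, and $\Pi$ has the same total mass as $\Hn$, which is at most one. By \eqref{eq:approx}, if $A$ is an upper or lower level set of $\psi_j$, of length $|A|$, then
\begin{equation}\label{eq:level}
|\Pi(z_j\in A)-\Hn(z_j\in A)|\le n^{-1}+Cn^{-2/3}|A| .
\end{equation}
Here we used that $\theta(\1_A)=0$ unless $A$ meets $[u_-,u_+]$.

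\emph{Step 3: the linear part and the normalization.} Write $\beta=|\beta|v$. We have $\Pi D_v=\Hn D_v+O(n^{-1/2})\ge c$. As $D_v$ is bounded, $\Pi(D_v\ge2a)\ge2a$ for some constant $a>0$. Take a constant $u^*<1$, and add constants to the components so that
\[
\eta=|\beta|(2a-D_v)+\sum_j\psi_j,\qquad\psi_j(u^*)=0 .
\]
This does not change $\pi_t$. If $u^*$ is close enough to one, \eqref{eq:good} and \eqref{eq:level} give $\Pi(\psi_j>0)\le a/d$, and therefore $\Pi(\eta\le0)\ge a$. Since $\pi_t(\eta\le0)\le1/\Phi_n(t;\eta)$, we obtain
\[
\Lambda:=\int\Phi_n(t;\eta)^{-1}\dd\Hn\ge a .
\]
By \eqref{eq:good}, every $B\in\mathcal R$ with $\mu(B)\ge n^{-5/6}$ satisfies
\begin{equation}\label{eq:Pi}
c\Lambda\mu(B)\inf_Be^\eta\le\Pi(B)\le C\Lambda\mu(B)\sup_Be^\eta .
\end{equation}
The set $B^*=\{D_v\le a,\ z_j\ge u^*\text{ for all }j\}$ has $\mu(B^*)\ge c$, and $\eta\ge a|\beta|$ on $B^*$. Thus $1\ge c\Lambda e^{a|\beta|}$, so that $|\beta|\le C$ and $\Lambda\le C$.

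\emph{Step 4: the monotone parts.} Put $\epsilon_n'=n^{-4/5}$. If $\psi_j(1-\epsilon_n')>0$, the set $A=\{\psi_j\ge\psi_j(1-\epsilon_n')\}$ lies in $(u^*,1]$ and has length at least $\epsilon_n'$. By \eqref{eq:good}, \eqref{eq:level} and \eqref{eq:Pi},
\[
C|A|\ge\Pi(B^*\cap\{z_j\in A\})\ge c|A|e^{\psi_j(1-\epsilon_n')} .
\]
Hence $\psi_j(1-\epsilon_n')\le C$ for all $j$. Next, let $A=\{\psi_j\le\psi_j(\epsilon_n)\}$, which has length at least $\epsilon_n$. Each of the sets $\{\psi_i>\psi_i(1-\epsilon_n')\}$, $i\ne j$, has $\Pi$-mass at most $C\epsilon_n'$. Off these sets, $z_j\in A$ implies $\eta\le\psi_j(\epsilon_n)+C$. Therefore
\[
c|A|\le\Pi(z_j\in A)\le C|A|e^{\psi_j(\epsilon_n)}+C\epsilon_n' .
\]
Since $\epsilon_n'=o(\epsilon_n)$, we conclude that $\psi_j(\epsilon_n)\ge-C$.

\emph{Step 5: truncation.} Let $\tilde\eta$ be obtained from $\eta$ by making each $\psi_j$ constant on $[0,\epsilon_n]$ and on $[1-\epsilon_n,1]$. It is bounded by a constant. Define $\tilde\pi_t$ and $\tilde\Pi$ accordingly. Let $B$ be the set on which at least one component has been changed. It is a union of $2d$ sets, each given by an upper or lower level set of length at most $\epsilon_n$. So $\Pi(B)\le C\epsilon_n$ by \eqref{eq:level}, and $\tilde\Pi(B)\le C\epsilon_n$ by \eqref{eq:good}. The probability measures $\pi_t$ and $\tilde\pi_t$ are proportional off $B$, whence
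\[
|U_n(\eta;g)-U_n(\tilde\eta;g)|\le2\{\Pi(B)+\tilde\Pi(B)\}\sup|g|\le C\epsilon_n\sup|g| .
\]
Nontrivial upper level sets of $\tilde\psi_j$ are upper level sets of $\psi_j$. Thus $\tilde\eta$ satisfies \eqref{eq:approx} with $C\epsilon_n$ in place of $1/n$. Up to a constant, a nondecreasing $g_j$ is a positive mixture of indicators of upper intervals, and an aligned $g_j$ is a linear combination of indicators of upper level sets. In both cases the total absolute weight is $\mathrm{TV}(g_j)$. This gives \eqref{eq:F1} and \eqref{eq:F2} for $\tilde\eta$. Along the maximizing sequence, the centered $\tilde\eta$ converge uniformly to $\tilde\eta_n$, and eventually have the same intervals of constancy. The lemma follows by passing to the limit.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:rate}]
Let $\eta\in\cC_L$ and $h=\eta-\eta_0$. For $s\in[0,1]$, the derivative of $s\mapsto E_t^{\eta_0+sh}g$ is the covariance of $g$ and $h$ under a measure whose $\mu$-density is bounded away from zero and infinity. The second derivative is the mixed third central moment of $(g,h,h)$. Hence, as in \eqref{eq:equiv},
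\begin{equation}\label{eq:taylor}
\Psi(\eta;h)\ge c\|h\|^2,\qquad|\Psi(\eta;g)-\I(h,g)|\le C\|h\|^2\sup|g| .
\end{equation}
Apply \eqref{eq:F2} to $g=\tilde\eta_n$ and \eqref{eq:F1} to $g=\eta_0$. This gives $S_n(\tilde\eta_n;h_n)\ge-C\epsilon_n$, so that
\[
c\|h_n\|^2\le U_n(h_n)+R_n(\tilde\eta_n;h_n)+Cn^{-2/3}+Cn^{-1/2}\|h_n\| .
\]
Here $\|h_n\|_V\le2L$. By Lemma~\ref{le:max} with $b=1$ and Markov's inequality, the probability that this holds with $2^{i-1}<n^{1/3}\|h_n\|\le2^i$ is at most $C2^{-i}$. Summing over $i\ge i_0$, with $i_0$ large, gives the rate. The other statements follow from Lemma~\ref{le:max} and \eqref{eq:taylor}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:weak}]
Put $v_n=n^{1/3}h_n$. By Lemma~\ref{le:rate} and \eqref{eq:key}, for large $K$ and $n$, with probability arbitrarily close to one,
\begin{equation}\label{eq:det}
\|v_n\|\le K,\qquad|\I(v_n,\bar g)|\le Kn^{-1/6}\|\bar g\|_V\quad\text{for all aligned }\bar g .
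\end{equation}
If the lemma were false, we could select outcomes, along a subsequence of sample sizes, for which \eqref{eq:det} holds and $\Gamma(v_n)$ stays away from zero. So it suffices to show that, for a deterministic sequence $\tilde\eta_n\in\cC_L$ satisfying \eqref{eq:det}, every weak limit point $v\in\cH$ of $v_n$ is zero. Pass to a subsequence converging weakly to $v$.

Let $\mathcal N$ be the closed linear space of square integrable additive $g$ with $\I(v,g)=0$. By \eqref{eq:det}, $\mathcal N$ contains every $L_2$-limit of aligned functions $\bar g_n$ with bounded $\|\bar g_n\|_V$. In particular it contains the linear functions of $x$. For Lipschitz $\phi$, it contains $\phi\circ\psi_{0j}$, which is the limit of its modifications $\phi\circ\tilde\psi_{nj}$. Lipschitz functions are dense in $L_2$ of any finite measure on $\R$, so $\mathcal N$ contains all square integrable Borel functions of $\psi_{0j}$.

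There are at most countably many nondegenerate intervals of the form $J=\{\psi_{0j}=y\}$. Let $F$ be the complement of their union. On $F$, the function $\psi_{0j}$ has a monotone inverse, and its values differ from those taken off $F$. Thus $v_j\1_F$ is a Borel function of $\psi_{0j}$ and belongs to $\mathcal N$.

Now consider one such interval $J=\{\psi_{0j}=y\}$. On $J$, the functions $v_{nj}=n^{1/3}(\tilde\psi_{nj}-y)$ are nondecreasing and bounded in $L_2$, hence locally bounded in the interior. By Helly's theorem a subsequence converges almost everywhere on $J$, necessarily to $v_j$. Let $\chi_R$ denote truncation to $[-R,R]$, and put
\[
\bar g_n=\chi_R\big(n^{1/3}(\tilde\psi_{nj}-y)\big)\quad\text{on }[0,1].
\]
This function is aligned, with $\|\bar g_n\|_V\le3R$. Since $\tilde\psi_{nj}\to\psi_{0j}$ in measure, along the subsequence $\bar g_n$ converges in $L_2$ to
\[
\chi_R(v_j)\1_J+R\operatorname{sign}(\psi_{0j}-y).
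\]
The second term is a function of $\psi_{0j}$, so the first belongs to $\mathcal N$. Letting $R\to\infty$ gives $v_j\1_J\in\mathcal N$. Summing over $J$, $F$ and $j$, we find $v\in\mathcal N$. Hence $\I(v,v)=0$, and $v=0$ by \eqref{eq:equiv}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:local}]
By Lemma~\ref{le:rate} and Lemma~\ref{le:max} with $b=2n^{-1/6}$, we have $R_n(\tilde\eta_n;\1_J)=o_p(n^{-2/3})$, uniformly in $J\subset I_n$. Conditioning on $z_j$ gives
\[
\Psi(\tilde\eta_n;\1_J)=\int_J\left\{e^{h_{nj}(v)}H_{j,v}\Big(\frac{e^{h_n-h_{nj}}}{E_te^{h_n}}\Big)-1\right\}q_j(v)\dd v .
\]
The components of $h_n$ are bounded. By Taylor expansion, the conditional expectation therefore equals $1+\K_{j,v}h_n+O(\|h_n\|^2)$, uniformly in $v$. By Lemma~\ref{le:weak} and the continuity of $v\mapsto\K_{j,v}$ at $u$,
\[
\sup_{v\in I_n}|\K_{j,v}h_n|\le|\K_{j,u}h_n|+o(1)\|h_n\|=o_p(n^{-1/3}).
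\]
Thus $\Psi(\tilde\eta_n;\1_J)=\int_J(e^{h_{nj}}-1)q_j+o_p(n^{-1/3})|J|$, and it remains to treat $U_n(\1_J)$.

Let $g_{n,s}=\1\{z_j>u\}-\1\{z_j>u+sn^{-1/3}\}$. Define $\B_n(s)=n^{2/3}U_n(g_{n,s})$ when $s$ is an integer multiple of $n^{-2/3}$, and by linear interpolation otherwise. On the event \eqref{eq:good}, $|U_n(\1_J)|\le C(\log n)/n$ for all intervals with $|J|\le1/n$. The interpolation error is therefore uniformly $o_p(1)$, which proves the expansion.

For $g=\1_J$, the martingale \eqref{eq:mart} has jumps of size at most $1/n$ and predictable variation at most $Cn^{-1}\int\Qn(z_j\in J)\lambda_0(t)\dd t$. By the Burkholder--Rosenthal inequality, its fourth moment is at most a constant times the sum of $n^{-4}$ and the second moment of this variation. So $\E U_n(\1_J)^4\le C|J|^2/n^2$ for $|J|\ge1/n$, and hence
\[
\E|\B_n(s)-\B_n(s')|^4\le C|s-s'|^2\qquad\text{for all }s,s'.
\]
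Kolmogorov's criterion gives tightness on compacta and, after rescaling, $\E\sup_{|s|\le2^i}|\B_n(s)|\le C2^{i/2}$. Multiplying by $2^{-i}$ and summing over $i\ge0$ shows that $\sup_s|\B_n(s)|/(1+|s|)=O_p(1)$.

Finally, apply Lemma~\ref{le:clt} to the functions $n^{1/6}g_{n,s}$. As $E_tg_{n,s}=O(n^{-1/3})$, the limiting covariances are the limits of $n^{1/3}H(g_{n,s}g_{n,s'})$, which are those of $q_j(u)^{1/2}\B$. For two distinct regular points, the product of the corresponding functions is supported on a set of $\mu$-measure $O(n^{-2/3})$, so the cross-covariances vanish in the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:kernel}]
Take $m=0$ and $\xi=0$. We first localize the $L_2$-bound. Let $\chi$ be truncation to the interval $\psi_{0j}([u-b,u+b])$, and put
\[
\zeta=\chi\circ\tilde\psi_{nj}-\chi\circ\psi_{0j},\qquad s_n^2=\int\zeta h_{nj}=\int|\zeta h_{nj}|\ge\|\zeta\|^2 .
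\]
Then $\|\zeta\|_V\le Cb$. With probability tending to one, $\zeta$ vanishes outside $[u-2b,u+2b]$, since otherwise monotonicity gives $\|h_n\|^2\ge cb^3$, and $n^{2/3}b^3\to\infty$. By Lemma~\ref{le:fenchel}, $U_n(\tilde\eta_n;\zeta)\ge-Cb\epsilon_n$. By \eqref{eq:K}, $\I(h_n,\zeta)\ge cs_n^2-C\sqrt b\,s_n\|h_n\|$. Together with \eqref{eq:lin}, this yields
\[
cs_n^2\le U_n(\zeta)+O_p(bn^{-2/3}).
\]
Apply Lemma~\ref{le:max} to $\zeta/(Cb)$. The supremum of $|U_n(\zeta)|$ over all such functions with $\|\zeta\|\le2^i\sqrt b\,n^{-1/3}$ has expectation at most $C2^ibn^{-2/3}$, for $i\ge0$. As in the proof of Lemma~\ref{le:rate}, it follows that $s_n^2=O_p(bn^{-2/3})$.

Now let $g=k_b(u-\cdot)/q_j$. We can write $g=\phi\circ\psi_{0j}$, where $\phi=\phi\circ\chi$ has Lipschitz constant $O(b^{-2})$ and total variation $O(b^{-1})$. The modification $\bar g=\phi\circ\tilde\psi_{nj}$ is aligned, with $\|\bar g\|_V\le C/b$ and $|\bar g-g|\le Cb^{-2}|\zeta|$. By \eqref{eq:K},
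\[
|\I(h_n,\bar g-g)|\le Cb^{-2}(s_n^2+\sqrt b\,s_n\|h_n\|)=O_p(b^{-1}n^{-2/3}).
\]
Lemma~\ref{le:max}, applied to $b(\bar g-g)/C$ with $\delta$ a large multiple of $b^{-1/2}n^{-1/3}$, gives the same order for $U_n(\bar g-g)$. Hence, by \eqref{eq:K} and \eqref{eq:key},
\[
\int k_b(u-v)\{h_{nj}(v)+\K_{j,v}h_n\}\dd v=\I(h_n,g)=U_n(g)+O_p(b^{-1}n^{-2/3}).
\]
For $|v-u|\le b$ we have $\K_{j,v}h_n=\K_{j,u}h_n+O(b\|h_n\|)$. Under (A3), the functional $\K_{j,u}$ has the form of $\Gamma$ with Lipschitz weights, so $\K_{j,u}h_n=O_p(n^{-1/2})$ by \eqref{eq:smooth}. All these remainders are $o_p((nb)^{-1/2})$, and therefore
\[
\sqrt{nb}\int k_b(u-v)h_{nj}(v)\dd v=\sqrt n\,U_n(\sqrt b\,g)+o_p(1).
\]
Lemma~\ref{le:clt} applies, with $b\,\I(g,g)\to\int k^2/q_j(u)$ and with cross-covariances $O(b)$ for distinct points. The mean of the limit comes from a second order Taylor expansion of $\int k_b(u-v)\psi_{0j}(v)\dd v$.
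\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Ancukiewicz et~al.(2003)]{AFS03}
Ancukiewicz, M., Finkelstein, D.~M. and Schoenfeld, D.~A. (2003). Modelling the relationship between continuous covariates and clinical events using isotonic regression. \emph{Stat. Med.} \textbf{22}, 3151--3159.

\bibitem[Andersen et~al.(1993)]{ABGK93}
Andersen, P.~K., Borgan, \O., Gill, R.~D. and Keiding, N. (1993). \emph{Statistical Models Based on Counting Processes}. Springer.

\bibitem[Anevski and Merai(2026)]{AM26}
Anevski, D. and Merai, E.~M. (2026). Order restricted estimation of the parameter functions in an additive hazard model. arXiv:2606.23882.

\bibitem[Banerjee(2007)]{Ban07}
Banerjee, M. (2007). Likelihood based inference for monotone response models. \emph{Ann. Statist.} \textbf{35}, 931--956.

\bibitem[Banerjee and Wellner(2001)]{BW01}
Banerjee, M. and Wellner, J.~A. (2001). Likelihood ratio tests for monotone functions. \emph{Ann. Statist.} \textbf{29}, 1699--1731.

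\bibitem[Boucheron et~al.(2005)]{BBL05}
Boucheron, S., Bousquet, O. and Lugosi, G. (2005). Theory of classification: a survey of some recent advances. \emph{ESAIM Probab. Stat.} \textbf{9}, 323--375.

\bibitem[Chen et~al.(2010)]{CGSW10}
Chen, K., Guo, S., Sun, L. and Wang, J.-L. (2010). Global partial likelihood for nonparametric proportional hazards models. \emph{J. Amer. Statist. Assoc.} \textbf{105}, 750--760.

\bibitem[Cheng(2009)]{Cheng09}
Cheng, G. (2009). Semiparametric additive isotonic regression. \emph{J. Statist. Plann. Inference} \textbf{139}, 1980--1991.

\bibitem[Chung et~al.(2018)]{CIHF18}
Chung, Y., Ivanova, A., Hudgens, M.~G. and Fine, J.~P. (2018). Partial likelihood estimation of isotonic proportional hazards models. \emph{Biometrika} \textbf{105}, 133--148.

\bibitem[Cox(1972)]{Cox72}
Cox, D.~R. (1972). Regression models and life-tables. \emph{J. Roy. Statist. Soc. Ser. B} \textbf{34}, 187--220.

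\bibitem[Deng et~al.(2021)]{Deng21}
Deng, G., Xu, G., Fu, Q., Wang, X. and Qin, J. (2021). Active-set algorithms based statistical inference for shape-restricted generalized additive Cox regression models. arXiv:2106.15735.

\bibitem[Fan et~al.(1997)]{FGK97}
Fan, J., Gijbels, I. and King, M. (1997). Local likelihood and local partial likelihood in hazard regression. \emph{Ann. Statist.} \textbf{25}, 1661--1690.

\bibitem[Groeneboom and Jongbloed(2014)]{GJ14}
Groeneboom, P. and Jongbloed, G. (2014). \emph{Nonparametric Estimation under Shape Constraints}. Cambridge University Press.

\bibitem[Groeneboom and Jongbloed(2015)]{GJ15}
Groeneboom, P. and Jongbloed, G. (2015). Nonparametric confidence intervals for monotone functions. \emph{Ann. Statist.} \textbf{43}, 2019--2054.

\bibitem[Groeneboom and Wellner(1992)]{GW92}
Groeneboom, P. and Wellner, J.~A. (1992). \emph{Information Bounds and Nonparametric Maximum Likelihood Estimation}. Birkh\"auser.

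\bibitem[Huang(1999)]{Huang99}
Huang, J. (1999). Efficient estimation of the partly linear additive Cox model. \emph{Ann. Statist.} \textbf{27}, 1536--1563.

\bibitem[Huang and Wellner(1995)]{HW95}
Huang, J. and Wellner, J.~A. (1995). Asymptotic normality of the NPMLE of linear functionals for interval censored data, case 1. \emph{Statist. Neerlandica} \textbf{49}, 153--163.

\bibitem[Lang et~al.(2024)]{LLQ24}
Lang, J., Liu, Y. and Qin, J. (2024). Preprint on maximum partial likelihood estimation in the additive shape-restricted partially linear Cox model.

\bibitem[Lopuha\"a and Musta(2016)]{LM16}
Lopuha\"a, H.~P. and Musta, E. (2016). Smoothed isotonic estimators of a monotone baseline hazard in the Cox model. arXiv:1609.06617.

\bibitem[Lopuha\"a and Nane(2013)]{LN13}
Lopuha\"a, H.~P. and Nane, G.~F. (2013). Shape constrained non-parametric estimators of the baseline distribution in Cox proportional hazards model. \emph{Scand. J. Stat.} \textbf{40}, 619--646.

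\bibitem[Mammen and Yu(2007)]{MY07}
Mammen, E. and Yu, K. (2007). Additive isotone regression. \emph{IMS Lecture Notes Monogr. Ser.} \textbf{55}, 179--195.

\bibitem[Murphy and van~der Vaart(1997)]{MV97}
Murphy, S.~A. and van der Vaart, A.~W. (1997). Semiparametric likelihood ratio inference. \emph{Ann. Statist.} \textbf{25}, 1471--1509.

\bibitem[Qin et~al.(2021)]{Qin21}
Qin, J., Deng, G., Ning, J., Yuan, A. and Shen, Y. (2021). Estrogen receptor expression on breast cancer patients' survival under shape-restricted Cox regression model. \emph{Ann. Appl. Stat.} \textbf{15}, 1291--1307.

\bibitem[Ren(2026)]{Ren26}
Ren, H. (2026). Statistical inference for additive monotone models under the fixed lattice design. arXiv:2609.08448.

\bibitem[van~der Vaart and Wellner(1996)]{VW96}
van der Vaart, A.~W. and Wellner, J.~A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

\end{thebibliography}
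\end{document}
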